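\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{definition}[lem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qlb}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\km}{\mathsf{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
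\newcommand{\xb}{\overline{x}}

\begin{document}
\title[Nearby cycles and regular stratifications]{Nearby cycles on regular schemes with regularly stratified special fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the inertia cohomology of the nearby cycles on any regular scheme over the integers of a local field whose special fibre has a stratification with regular closed strata. This removes the combinatorial hypothesis from a theorem of Scholze, and extends that theorem to finite coefficients, including those of order divisible by the residue characteristic. We also determine the monodromy filtration on the unipotent nearby cycles, and apply the results to some simple Shimura varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Sch}, Scholze determined the semisimple local zeta factors of certain unitary Shimura varieties of signature $(1,n-1)$ at split primes, for arbitrary level. The geometric basis of his argument is Theorem A of that paper, a general formula for the inertia cohomology of $\ell$-adic nearby cycles, which is proved under a combinatorial hypothesis. We show here that this hypothesis is always satisfied, and we extend the formula to finite coefficients, the case $\ell=p$ included.

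Let $K$ be a local field with ring of integers $\OO$, uniformizer $\varpi$ and residue field $\F_q$ of characteristic $p$. Let $X$ be a regular scheme which is separated, flat and of finite type over $\OO$, of pure relative dimension $d$. Write $\iota:Y\to X$ for the reduced special fibre and $j:X_\eta\to X$ for the generic fibre. Suppose that $Y$ is stratified, i.e.\ partitioned into finitely many nonempty locally closed subsets $\mathring{Z}$, whose closures $Z$ are unions of strata and have pure codimension $c(Z)$ in $X$. Our standing assumption is that \emph{the reduced schemes $Z$ are regular}. We call them the closed strata, and we count $X$ itself as a closed stratum with $c(X)=0$. The components of the special fibre may have any multiplicities, they may be tangent to each other, and their intersections may be reducible.

Following \cite{Sch}, but working over $\Z$, put $W_X=\Z$ and define $W_Z$ for $Z\neq X$ recursively, by requiring the complex
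\begin{equation}\tag{$\ast$}
0\to W_Z\to\bigoplus_{\substack{Z'\supset Z\\ c(Z')=c(Z)-1}}W_{Z'}\to\bigoplus_{\substack{Z'\supset Z\\ c(Z')=c(Z)-2}}W_{Z'}\to\cdots\to W_X\to 0
\end{equation}
to be exact at its first two terms. Scholze's hypothesis is that all of these complexes are exact when they are formed with coefficients in $\Qlb$. He notes that this holds if intersections of closed strata are closed strata, verifies it for Drinfeld level structures, and leaves the general case open, \cite[Remark 5.2]{Sch}.

Let $\mathcal{K}_{i,Z}$ be the \'etale sheaf of Milnor $K$-groups $K^M_i$ on $Z$, regarded as a sheaf on $X$. Our main result is the following.

\begin{thmA}
\begin{enumerate}
\item[(i)] The complex $(\ast)$ is exact for every closed stratum $Z\neq X$.
\item[(ii)] Let $m\geq 1$ be any integer which is invertible in $K$, and let $k\geq 0$. There is a canonical filtration
\[
0=\Fil_{-1}\subset\Fil_0\subset\cdots\subset\Fil_k=\iota^\ast R^kj_\ast\mu_m^{\otimes k}
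\]
together with canonical isomorphisms
\[
\Fil_c/\Fil_{c-1}\cong\bigoplus_{c(Z)=c}W_Z\otimes\iota^\ast\mathcal{K}_{k-c,Z}/m\ .
\]
\item[(iii)] If $\Lambda=\Z/m$ with $m$ prime to $p$, or $\Lambda=\Z_\ell$ or $\Qlb$ with $\ell\neq p$, then
\[
\iota^\ast R^kj_\ast\Lambda\cong\bigoplus_{c(Z)=k}W_Z\otimes\iota^\ast\Lambda_Z(-k)\ .
\]
\end{enumerate}
\end{thmA}

For $m$ prime to $p$, the sheaf $\mathcal{K}_{i,Z}/m$ vanishes unless $i=0$, which is how (iii) arises from (ii). Taking stalks in (iii) for $\Lambda=\Qlb$ gives \cite[Theorem A]{Sch}, now without hypothesis.

For $m=p^r$ and $Z\neq X$, the sheaf $\mathcal{K}_{i,Z}/m$ is the logarithmic de Rham--Witt sheaf $W_r\Omega^i_{Z,\log}$. The sheaves $\iota^\ast R^kj_\ast\mu_{p^r}^{\otimes k}$ of $p$-adic vanishing cycles were analyzed by Bloch--Kato \cite{BK} for smooth $X$, by Hyodo \cite{Hyodo} and Sato \cite{Sato} for semistable $X$, and by Saito--Sato \cite{SaitoSato} for log smooth families. For general regular $X$, the subsheaf generated by symbols of units of $X$ is understood by the work of Bhatt--Mathew \cite{BM} and L\"uders--Morrow \cite{LM}, on which we rely. This subsheaf turns out to be $\Fil_0$, and Theorem A says that the quotient is governed by the same groups $W_Z$ as in the $\ell$-adic case.

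Part (iii) has a model in the theory of complex arrangements, cf.\ \cite{OS}, \cite{Dupont}, \cite{BR}. The arrangements treated there look locally like hyperplane arrangements, so that the local posets of strata are geometric lattices. Ours need not be lattices at all.

Theorem A concerns the nearby cycles only through their derived inertia invariants. Our second result recovers from it the structure of the unipotent nearby cycles themselves. Let $\ell\neq p$, let $\Psi$ be the direct summand of the perverse sheaf $R\psi\Qlb[d]$ on which inertia acts unipotently, and let $M_\bullet$ be the monodromy filtration attached to $N:\Psi\to\Psi(-1)$.

\begin{thmB} For all $r\in\Z$, there are Frobenius-equivariant isomorphisms
\[
\gr^M_r\Psi\cong\bigoplus_{i\geq\max(0,r)}\ \bigoplus_{c(Z)=2i-r+1}W_Z\otimes(\Qlb)_Z(-i)[\dim Z]\ .
\]
If $X$ is proper over $\OO$, then there is a spectral sequence
\[
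E_1^{a,b}=\bigoplus_{i\geq\max(0,-a)}\ \bigoplus_{c(Z)=a+2i+1}W_Z\otimes H^{b-2i}(Z_{\overline{\F}_q},\Qlb)(-i)
\]
which degenerates at $E_2$ and converges to the unipotent part of $H^{a+b}(X_{\overline{\eta}},\Qlb)$. In particular, the semisimple local factor of $X_\eta$ is
\[
\zeta^{\mathrm{ss}}(X_\eta,s)=\prod_{Z\neq X}\prod_{i=0}^{c(Z)-1}\zeta(Z,s-i)^{(-1)^{c(Z)-1}\rk W_Z}\ .
\]
\end{thmB}

For strictly semistable $X$, this is the weight spectral sequence of Rapoport--Zink \cite{RZ}, in the form given by T.~Saito \cite{TSaito}. For Shimura varieties with Drinfeld level structure, the monodromy filtration was determined by Boyer \cite{Boyer} using automorphic methods.

Finally, let $\mathcal{M}=\mathcal{M}_{\Gamma(p^t)}$ be one of the integral models with Drinfeld level-$p^t$-structure of the Shimura varieties in \cite[Section 3]{Sch}. Its closed strata $\mathcal{M}^H$ are indexed by the direct summands $H$ of $(\Z/p^t)^n$. Let $\St(H)$ be the integral Steinberg module of $\mathrm{GL}(H)$.

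\begin{thmC} Let $\xb\in\mathring{\mathcal{M}}^H(\overline{\F}_p)$. For all $m\geq 1$ and $k\geq 0$, the group $(R^kj_\ast\mu_m^{\otimes k})_{\xb}$ has a canonical filtration with graded pieces
\[
\bigoplus_{H'\subset H,\ \rk H'=c}\St(H')\otimes K^M_{k-c}(\OO^{\mathrm{sh}}_{\mathcal{M}^{H'},\xb})/m\ ,\qquad 0\leq c\leq k\ .
\]
It is generated by symbols of units of $\OO^{\mathrm{sh}}_{\mathcal{M},\xb}[1/p]$.
\end{thmC}

Generation by symbols also holds whenever $Y$ is a strict normal crossings divisor, whatever the multiplicities are, cf.\ Remark \ref{RemSNC}.

\begin{rem} The examples at the end of the paper mark the limits of these statements. Regularity of the closed strata cannot be dropped from Theorem A, the non-unipotent nearby cycles are not determined by the poset of strata, and generation by symbols fails in general. We prove nothing about the weight-monodromy conjecture for the abutment in Theorem B.
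\end{rem}

\begin{rem} The automorphic results of \cite{Sch} have been extended to other signatures and to inner forms by Scholze--Shin \cite{ScholzeShin} and Chi--Haines \cite{ChiHaines}. These papers use test functions defined through the cohomology of deformation spaces, and do not proceed by calculating the nearby cycles.
\end{rem}

The paper is organized as follows. In Section 2 we prove Theorem A (i); the only geometric input is Krull's principal ideal theorem. In Section 3 we define the filtration by iterated residues, and treat coefficients prime to $p$. For $p$-power coefficients we need a substitute for the purity theorem, which we extract from the methods of \cite{BM} in Section 4. The proof of Theorem A is completed in Section 5. Theorem B is proved in Section 6, which is independent of Sections 3--5, and Theorem C in Section 7.

\section{Combinatorics of the stratification}

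Note that a closed stratum which meets $\mathring{Z}$ contains $Z$. By a \emph{divisor} of a closed stratum $T$ we mean a closed stratum $D\subset T$ with $c(D)=c(T)+1$. As $Y$ has pure codimension one in $X$, it is the union of the divisors of $X$.

\begin{lem}\label{Krull} If $D\neq D'$ are divisors of $T$, then $D\cap D'$ is a union of divisors of $D$. Every closed stratum contained in $D\cap D'$ lies in one of these divisors.
\end{lem}

\begin{proof} The strata $\mathring{D}$ and $\mathring{D}'$ are disjoint, so $D$ and $D'$ have no common irreducible component. Since $T$ is regular, $D'$ is a Cartier divisor on $T$. By the principal ideal theorem, $D\cap D'$ therefore has pure codimension one in $D$. The generic point of an irreducible component of $D\cap D'$ lies in some stratum $\mathring{E}$. Then $E$ contains this component and is contained in $D\cap D'$, whence $c(E)=c(D)+1$. For the last assertion, apply the first to a point of the corresponding open stratum.
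\end{proof}

This is a semimodularity property. For graded posets, such properties are known to imply the Cohen--Macaulay property, cf.\ \cite{Baclawski}, \cite{BW}. Our poset need not be graded, and we give a direct argument. It adapts the method of deletion and restriction for hyperplane arrangements, \cite{OS}.

Let $Z\subset T$ be closed strata, and let $S$ be a set of divisors of $T$. A \emph{flag} of length $i$ for $(T,S;Z)$ is a sequence $(Z_1,\ldots,Z_i)$ of closed strata containing $Z$ such that $Z_1\in S$ and each $Z_{a+1}$ is a divisor of $Z_a$.

\begin{definition} Let $C_i(T,S;Z)$ be the group of $\Z$-valued functions $f$ on flags of length $i$ which satisfy
\begin{equation}\label{Relation}
\sum_{Z_a}f(Z_1,\ldots,Z_a,\ldots,Z_i)=0
\end{equation}
for each $0<a<i$ and each choice of the entries other than $Z_a$. In particular, $C_0(T,S;Z)=\Z$. Let $\mathsf{d}:C_i(T,S;Z)\to C_{i-1}(T,S;Z)$ be summation over the last entry.
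\end{definition}

The relation \eqref{Relation} for $a=i-1$ shows that $\mathsf{d}^2=0$. Two further properties are immediate from the definition.
\begin{enumerate}
\item[(a)] Sorting flags by their last entry, $C_i(T,S;Z)$ is the direct sum of the groups $C_i(T,S;Z')$ with $Z\subset Z'\subset T$ and $c(Z')=c(T)+i$.
\item[(b)] If $c(Z)=c(T)+i$ with $i\geq 1$, then $\mathsf{d}$ is injective on $C_i(T,S;Z)$. If moreover $i\geq 2$, its image is the group of cycles in $C_{i-1}(T,S;Z)$.
\end{enumerate}

For $D\in S$, put $S'=S\setminus\{D\}$, and let $S''$ be the set of those divisors of $D$ which lie in a member of $S'$.

\begin{prop}\label{DelRes}
\begin{enumerate}
\item[(i)] If $Z\subset D\in S$, there is an exact sequence of complexes
\[
0\to C_\bullet(T,S';Z)\to C_\bullet(T,S;Z)\xrightarrow{\ \rho\ }C_{\bullet-1}(D,S'';Z)\to 0\ ,
\]
where the first map is extension by zero and $(\rho f)(Z_2,\ldots,Z_i)=f(D,Z_2,\ldots,Z_i)$.
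\item[(ii)] If $Z$ lies in some member of $S$, then $C_\bullet(T,S;Z)$ is exact.
\end{enumerate}
\end{prop}

\begin{proof} We use descending induction on $c(T)$ and, for fixed $T$, induction on $|S|$, treating all $Z$ at once.

(i) Both maps preserve the relations and commute with $\mathsf{d}$. If $Z_2\notin S''$, then $D$ is the only member of $S$ which can precede $Z_2$ in a flag, so $f(D,Z_2,\ldots,Z_i)=0$ by \eqref{Relation} for $a=1$. Hence $\rho f=0$ if and only if $f$ vanishes on all flags beginning with $D$. This is exactness in the middle.

We prove by induction on $i$, for all $Z\subset D$, that $\rho$ is surjective on $C_i$. This is clear for $i\leq 1$. Let $i\geq 2$ and $0\neq g\in C_{i-1}(D,S'';Z)$. By (a) we may assume that $c(Z)=c(T)+i$. As $g\neq 0$, the stratum $Z$ lies in a member of $S''$, hence in a member of $S'$, so that $C_\bullet(T,S';Z)$ is exact. Choose $f'\in C_{i-1}(T,S;Z)$ with $\rho f'=\mathsf{d}g$. Then $\rho\mathsf{d}f'=0$, so $\mathsf{d}f'$ is a cycle in $C_{i-2}(T,S';Z)$, and $\mathsf{d}f'=\mathsf{d}h$ for some $h\in C_{i-1}(T,S';Z)$. By (b), we have $f'-h=\mathsf{d}f$ for some $f\in C_i(T,S;Z)$. Now $\mathsf{d}\rho f=\rho f'=\mathsf{d}g$, and (b) gives $\rho f=g$.

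(ii) If only one member of $S$ contains $Z$, then $\mathsf{d}:C_1\to C_0$ is bijective, and $C_i=0$ for $i\geq 2$ by \eqref{Relation} for $a=1$. Otherwise choose $D\in S$ containing $Z$. Then $Z$ lies in a member of $S'$, and by Lemma \ref{Krull} also in a member of $S''$. The outer complexes in (i) are exact by induction, hence so is the middle one.
\end{proof}

\begin{proof}[Proof of Theorem A (i)] Take $T=X$, and let $S$ consist of all divisors of $X$. By (a), (b) and induction on $c(Z)$, we have $W_Z=C_{c(Z)}(X,S;Z)$, and $(\ast)$ is the complex $C_\bullet(X,S;Z)$. Every $Z\neq X$ lies in a member of $S$, so Proposition \ref{DelRes} (ii) applies.
\end{proof}

From now on we regard elements of $W_Z$ as functions on flags. A bounded exact complex of free abelian groups stays exact after tensoring with any abelian group $\Lambda$. Using (a) and (b), it follows by induction on $i$ that $C_i(T,S;Z)\otimes\Lambda$ is the group of $\Lambda$-valued functions satisfying \eqref{Relation}. In particular, $W_Z\otimes\Qlb$ is the space denoted $W_Z$ in \cite{Sch}.

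\section{Calculation of the nearby cycles: coefficients prime to $p$}

Fix $m\geq 1$ invertible in $K$; for the moment it may be divisible by $p$. For a local ring $R$ write $\km_i(R)=K^M_i(R)/m$, which is zero for $i<0$. We use the following facts.
\begin{enumerate}
\item[(M1)] If $F$ is a field in which $m$ is invertible, the Galois symbol $\km_i(F)\to H^i(F,\mu_m^{\otimes i})$ is bijective, \cite{Voevodsky}.
\item[(M2)] If $R$ is a discrete valuation ring with fraction field $F$ and residue field $\kappa$, the tame symbol $\partial$ gives an exact sequence $\km_i(R)\to\km_i(F)\to\km_{i-1}(\kappa)\to 0$. If $m\in R^\times$, then $\partial$ agrees up to a universal sign with the residue map in \'etale cohomology, \cite[Propositions 7.1.7, 7.5.1]{GS}.
\item[(M3)] Let $R$ be an excellent regular ring. Tame symbols on normalizations, followed by norms, make the groups
\[
\bigoplus_{\mathrm{ht}\,\qq=a}\km_{k-a}(\kappa(\qq))\ ,\qquad a\geq 0\ ,
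\]
into a complex, the Gersten complex of $R$, \cite[Proposition 1]{Kato}. It is compatible with \'etale pullback.
\end{enumerate}

Let $\xb$ be a geometric point over $x\in Y$, and let $A=\OO^{\mathrm{sh}}_{X,\xb}$. For a closed stratum $Z\ni x$, the ring $A_Z=\OO^{\mathrm{sh}}_{Z,\xb}$ is a regular quotient of the excellent ring $A$. Let $F_Z$ be its fraction field. Each divisor $D\ni x$ of $Z$ defines a discrete valuation on $F_Z$ with residue field $F_D$, and thus a tame symbol $\partial_D$. A class $\alpha\in H^k(A[1/\varpi],\mu_m^{\otimes k})$ gives an element of $\km_k(F_X)$ by (M1). Its \emph{residue} along a flag $(Z_1,\ldots,Z_c)$ in $X$ through $x$ is
\[
\partial_{Z_c}\cdots\partial_{Z_1}\alpha\in\km_{k-c}(F_{Z_c})\ .
\]
Let $\Fil_c$ be the group of classes whose residues along all flags of length $c+1$ vanish. The same formulas apply to classes on the generic fibre of any \'etale $X$-scheme, so they define subsheaves and maps of sheaves. Thus Theorem A (ii) follows from the next statement about stalks.

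\begin{thm}\label{Stalks} The Galois symbol identifies $\km_k(A)$ with $\Fil_0\subset H^k(A[1/\varpi],\mu_m^{\otimes k})$. For $c\geq 1$, the residues along flags of length $c$ identify $\Fil_c/\Fil_{c-1}$ with
\[
\bigoplus_{x\in Z,\ c(Z)=c}W_Z\otimes\km_{k-c}(A_Z)\ \subset\bigoplus_{x\in Z,\ c(Z)=c}W_Z\otimes\km_{k-c}(F_Z)\ .
\]
\end{thm}

For $k=0$ this says that $\Spec A[1/\varpi]$ is connected, which is clear. In general it is enough to treat the cases $(m,p)=1$ and $m=p^r$. For the rest of this section, let $m$ be prime to $p$.

Let $Z_x$ be the closed stratum with $x\in\mathring{Z}_x$. For $T\ni x$ and a set $S$ of divisors of $T$, let $U(T,S)\subset\Spec A_T$ be the complement of the members of $S$. Put
\[
H^i(T,S)=H^i(U(T,S),\mu_m^{\otimes i})\ ,\qquad \overline{C}_i(T,S)=C_i(T,S;Z_x)\otimes\Z/m\ .
\]

\begin{prop}\label{PrimeToP} The residues along flags of length $i$ define an isomorphism
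\[
\res:H^i(T,S)\to\overline{C}_i(T,S)\ .
\]
\end{prop}

\begin{proof} We use the same induction as in Proposition \ref{DelRes}. If no member of $S$ contains $x$, then $U(T,S)$ is strictly local, and both sides are $\Z/m$ for $i=0$ and zero otherwise.

Let $x\in D\in S$. By Lemma \ref{Krull}, the complement of $U(T,S)$ in $U(T,S')$ is $U(D,S'')$. This is a regular divisor in a regular scheme. Gabber's absolute purity theorem, \cite{Fujiwara}, thus provides a long exact Gysin sequence, of which the top row of the following diagram is a part:
\[
\begin{CD}
@. H^i(T,S') @>>> H^i(T,S) @>>> H^{i-1}(D,S'') @. \\
@. @VV{\res}V @VV{\res}V @VV{\res}V @. \\
0 @>>> \overline{C}_i(T,S') @>>> \overline{C}_i(T,S) @>>> \overline{C}_{i-1}(D,S'') @>>> 0\ .
\end{CD}
\]
We first check that the middle arrow lands in $\overline{C}_i(T,S)$. Let $\alpha\in H^i(T,S)$. For every $D\in S$ through $x$, the element $\partial_D\alpha$ comes from $H^{i-1}(D,S'')$ by (M2). Hence the relations \eqref{Relation} for $a\geq 2$ hold by induction. The tame symbols of $\alpha$ vanish at all height one primes of $A_T$ outside $S$. So (M3) gives $\sum_{Z_1\in S}\partial_{Z_2}\partial_{Z_1}\alpha=0$, the sum being over those $Z_1$ which contain $Z_2$. This implies the relation for $a=1$.

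The diagram commutes up to sign by (M2), the bottom row is exact by Proposition \ref{DelRes}, and the outer vertical maps are bijective by induction. Hence $H^i(T,S')\to H^i(T,S)$ is injective for all $i$. As $A$ contains the $m$-th roots of unity, the same holds with any Tate twist. The Gysin sequence therefore breaks up into short exact sequences, and the five lemma finishes the proof.
\end{proof}

Take $T=X$ and all divisors of $X$. We find that $\Fil_{k-1}=0$ and that $\Fil_k$ is the sum of the $W_Z/m$ with $x\in Z$ and $c(Z)=k$. As $A_Z^\times$ is $m$-divisible, $\km_i(A_Z)=0$ for $i>0$. This proves Theorem \ref{Stalks} for $m$ prime to $p$. The isomorphisms are compatible as $m$ varies, and Theorem A (iii) follows on passing to the limit.

\section{A vanishing result for syntomic cohomology}

We use the syntomic complexes $\Z/p^r(k)(R)=\Z_p(k)(R)/p^r$ of Bhatt--Lurie, \cite[Section 8]{BL}. They satisfy \'etale descent, commute with filtered colimits of rings, and agree with the cohomology of $\mu_{p^r}^{\otimes k}$ where $p$ is invertible. The following bound is what we need about their local cohomology.

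\begin{prop}\label{Vanishing} Let $(A,\mm)$ be a regular local ring of dimension $\delta$ with $0\neq p\in\mm$, and let $k\geq 1$. Then $H^a_{\mm}(\Spec A,\Z/p^r(k))=0$ for $a<k+\delta$.
\end{prop}

For $k=1$ this is a purity statement for flat cohomology, cf.\ \cite{CS}. We obtain it by running the strategy of the proof of \cite[Theorem 1.8]{BM} with supports. This is possible because the estimates of Bhatt--Mathew concern Tor-amplitude.

We recall the necessary results. Let $R$ be a $p$-torsionfree quasiregular semiperfectoid ring, with prism $(\Delta_R,I)$ and $\overline{\Delta}_R=\Delta_R/I$. Write $\{i\}$ for Breuil--Kisin twists and $\mathcal{N}^{\geq a}$ for the Nygaard filtration, and put
\[
D^a\{i\}=\mathcal{N}^{\geq a}\Delta_R\{i\}/p\ ,\qquad \gr^a=\mathcal{N}^a\Delta_R/p\ ,\qquad \overline{D}\{a\}=\overline{\Delta}_R\{a\}/p\ .
\]
For every $i$, the graded pieces of $D^\bullet\{i\}$ are the $\gr^a$, and the divided Frobenius induces maps $\varphi:\gr^a\to\overline{D}\{a\}$. Let $E^a$ be the fibre of this map. By $p$-completion and quasisyntomic descent, these constructions extend to functors from $p$-torsionfree regular rings to the derived $\infty$-category of abelian groups. All diagrams below are first formed for quasiregular semiperfectoid rings, where they commute on the nose, and then extended in this way.
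\begin{enumerate}
\item[(S1)] Let $R^h$ be the $p$-henselization of $R$. Then $\Z/p(i)(R^h)$ is the fibre of
\[
\varphi-\can:D^i\{i\}(R)\to D^0\{i\}(R)\ ,
\]
and $\Z/p(i)(R)$ is the fibre product of $\Z/p(i)(R^h)$ and $R\Gamma(R[1/p],\mu_p^{\otimes i})$ over $R\Gamma(R^h[1/p],\mu_p^{\otimes i})$, \cite[Section 1.1]{BM}.
\item[(S2)] There is a class $v_1\in H^0(\Z/p(p-1)(\Z))$ such that the colimit of
\[
\Z/p(k)(R)\xrightarrow{v_1}\Z/p(k+p-1)(R)\xrightarrow{v_1}\cdots
\]
is $R\Gamma(R[1/p],\mu_p^{\otimes k})$, \cite[Theorem 8.5.1]{BL}, \cite[Section 5]{BM}.
\item[(S3)] The image of $v_1$ in $D^0\{p-1\}$ generates the invertible module $I\Delta_R\{p-1\}/p$. The class $v_1$ lifts to a natural element $\tilde{\theta}\in D^p\{p-1\}$, whose image $\theta\in\gr^p$ acts invertibly on $\bigoplus_a\overline{D}\{a\}$, \cite[2.6--2.10]{BM}.
\item[(S4)] If $R$ is regular and $p$-torsionfree, then $R$ is $F$-smooth. Thus $\varprojlim_aD^a\{i\}(R)=0$, and $E^a(R)$ is a complex of $R/p$-modules with Tor-amplitude in cohomological degrees $\geq a+2$. The formation of $E^a(R)$ commutes with localization, \cite[Section 4.1, Theorem 4.15, Proposition 2.6]{BM}.
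\end{enumerate}

\begin{proof}[Proof of Proposition \ref{Vanishing}] By d\'evissage we may take $r=1$. Fix generators $f_1,\ldots,f_\delta$ of $\mm$. For a functor $\mathcal{F}$ as above, let $\mathcal{F}_\mm$ be the total fibre of the cube $J\mapsto\mathcal{F}(A[1/f_b:b\in J])$, where $J\subset\{1,\ldots,\delta\}$. This operation is exact and commutes with limits and filtered colimits. For a Zariski sheaf it computes cohomology with support in the closed point. We write $\mathcal{F}_\mm\geq e$ if $\mathcal{F}_\mm$ has no cohomology in degrees below $e$.

The ring $A/p$ is Cohen--Macaulay of dimension $\delta-1$, so $R\Gamma_\mm(A/p)$ is a module placed in degree $\delta-1$. By (S4),
\begin{equation}\label{BoundE}
E^a_\mm=E^a(A)\otimes^L_{A/p}R\Gamma_\mm(A/p)\geq a+\delta+1\ .
\end{equation}
Put $i=k+p-1$, and for $a\geq 0$ let
\[
G^a=\cofib\big(\tilde{\theta}:D^a\{k\}\to D^{a+p}\{i\}\big)\ .
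\]
The cofibre of $G^{a+1}\to G^a$ is the cofibre of $\theta:\gr^a\to\gr^{a+p}$. By (S3) this is also the cofibre of $E^a\to E^{a+p}$, so with supports it lies in degrees $\geq a+\delta$ by \eqref{BoundE}. As $\varprojlim_aG^a=0$ on regular rings by (S4), we obtain
\begin{equation}\label{BoundG}
G^a_\mm\geq a+\delta\ .
\end{equation}

Let $V$ be the cofibre of $v_1:\Z/p(k)\to\Z/p(i)$. The class $v_1$ acts invertibly on the two \'etale terms in (S1). Hence $V$ is the fibre of $\varphi-\can:P\to Q$, where
\[
P=\cofib\big(v_1:D^k\{k\}\to D^i\{i\}\big)\ ,\qquad Q=\cofib\big(v_1:D^0\{k\}\to D^0\{i\}\big)\ .
\]
By (S3) we have $Q=\overline{D}\{i\}$. We consider the two maps in turn.

The map defining $P$ is the composite of $\tilde{\theta}:D^k\{k\}\to D^{i+1}\{i\}$ with $D^{i+1}\{i\}\to D^i\{i\}$. This gives a fibre sequence $G^k\to P\to\gr^i$. Moreover, $\varphi:P\to Q$ is the composite $P\to\gr^i\to\overline{D}\{i\}$, so its fibre is an extension of $E^i$ by $G^k$. With supports, this fibre lies in degrees $\geq k+\delta$, by \eqref{BoundE} and \eqref{BoundG}. Thus $\varphi:H^a(P_\mm)\to H^a(Q_\mm)$ is bijective for $a\leq k+\delta-2$.

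On the other hand, $\can:P\to Q$ factors through
\[
G^{k-1}=\cofib\big(\tilde{\theta}:D^{k-1}\{k\}\to D^i\{i\}\big)\ .
\]
By \eqref{BoundG}, it is zero on $H^a(P_\mm)$ for $a\leq k+\delta-2$.

It follows that $H^a(V_\mm)=0$ for $a\leq k+\delta-2$. Therefore
\[
v_1:H^a_\mm(\Spec A,\Z/p(k))\to H^a_\mm(\Spec A,\Z/p(k+p-1))
\]
is injective for $a<k+\delta$. The same applies to all larger weights, so the source injects into the colimit along $v_1$. By (S2), this colimit is the cohomology with support in $\mm$ of the derived direct image of $\mu_p^{\otimes k}$ from $\Spec A[1/p]$. It vanishes because $p\in\mm$.
\end{proof}

\section{Calculation of the nearby cycles: $p$-power coefficients}

In this section $K$ has characteristic zero, $m=p^r$ and $k\geq 1$. Gersten's conjecture with finite coefficients can fail for ramified regular local rings, \cite{Feld}, so we do not attempt to embed our groups into the cohomology of the function field. Instead, Proposition \ref{Vanishing} reduces the problem to dimension two. There we use a variant of Milnor's induction on the degree, \cite[Section 2]{Milnor}.

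\begin{lem}\label{DimTwo} Let $(A,\mm)$ be an excellent regular local ring of dimension two with fraction field $F$. Then its Gersten complex
\[
\km_k(F)\to\bigoplus_{\mathrm{ht}\,\qq=1}\km_{k-1}(\kappa(\qq))\to\km_{k-2}(A/\mm)
\]
is exact in the middle.
\end{lem}

\begin{proof} The ring $A$ is factorial. Choose $t\in\mm\setminus\mm^2$, and let $v$ be the valuation of $A/t$. Give the prime $(t)$ degree $0$, and any other height one prime $\qq=(f)$ degree $v(f)\geq 1$.

Fix such a prime $\qq=(f)$. Since $\bigcap_at^a(A/f)=0$, every nonzero element of $A/f$ is the image of some $t^ag$ with $g\in A$, $g\notin(f,t)$. Then $v(g)<v(f)$, so all prime factors of $t^ag$ have smaller degree than $\qq$. Hence $\km_{k-1}(\kappa(\qq))$ is generated by symbols $\{g_1,\ldots,g_{k-1}\}$ of elements of $A$ all of whose prime factors have smaller degree than $\qq$. Up to sign, the boundary of $\{f,g_1,\ldots,g_{k-1}\}$ is this symbol at $\qq$, plus terms at primes of smaller degree.

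By induction on the degree, every cycle in the middle term is homologous to one concentrated at $(t)$. By (M2) for $A/t$, such a cycle is a sum of symbols of units of $A/t$. If we lift these to units $u_b$ of $A$, then $\{u_1,\ldots,u_{k-1}\}$ is, up to sign, the boundary of $\{t,u_1,\ldots,u_{k-1}\}$.
\end{proof}

For an excellent regular $p$-torsionfree ring $R$, let $\mathcal{G}^\bullet(R)$ be the subcomplex of the Gersten complex formed by the primes containing $p$. It begins in degree one. Put
\[
\nu(R)=\ker\big(\mathcal{G}^1(R)\to\mathcal{G}^2(R)\big)\ .
\]
A class in $H^k(R[1/p],\mu_m^{\otimes k})$ has trivial tame symbols at the height one primes of $R[1/p]$, by (M1) and (M2). By (M3), its tame symbols at the remaining height one primes form an element of $\nu(R)$.

\begin{prop}\label{Residue} Let $A$ be an excellent, strictly henselian regular local ring of mixed characteristic $(0,p)$. Then the sequence
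\[
0\to\km_k(A)\to H^k(A[1/p],\mu_m^{\otimes k})\xrightarrow{\ \partial\ }\nu(A)\to 0
\]
is exact.
\end{prop}

For semistable families, the corresponding sequence underlies Sato's construction of $p$-adic \'etale Tate twists, \cite{Sato}.

\begin{proof} In this proof, $Y$ and $j$ refer to the special and generic fibres of $\Spec A$. Let $\mathcal{T}=\Z/p^r(k)$, as a complex of \'etale sheaves on $\Spec A$. By \cite[Section 1.2, Theorem 1.8]{BM}, it lies in degrees $[0,k]$. Moreover, $\mathcal{H}^a(\mathcal{T})\to R^aj_\ast\mu_m^{\otimes k}$ is bijective for $a<k$, and for $a=k$ it is injective with image generated by symbols of units. Hence $\mathcal{H}^a_Y(\mathcal{T})=0$ for $a\leq k$, and
\[
\mathcal{Q}:=\mathcal{H}^{k+1}_Y(\mathcal{T})=R^kj_\ast\mu_m^{\otimes k}/\mathcal{H}^k(\mathcal{T})\ .
\]
The symbol map $\km_k(A)\to H^k(A,\mathcal{T})$ is bijective, as $A$ is local and $p$-henselian with infinite residue field, \cite[Theorem 0.4 and Section 3]{LM}. So we have to show that $\partial$ induces a bijection $\mathcal{Q}(A)\to\nu(A)$.

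For fields $F$ of characteristic $p$ one has $\km_i(F)=H^0(F,W_r\Omega^i_{\log})$ by the theorem of Bloch--Kato--Gabber, \cite[Section 2]{BK}. Therefore the $\mathcal{G}^a$, and with them $\nu$, are \'etale sheaves. Their stalks are their values on the strict local rings, and $\partial$ is a map of sheaves $\mathcal{Q}\to\nu$. Both sheaves are supported on $Y$.

We argue by induction on $\delta=\dim A$. For $\delta=1$, the claim follows from (M1) and (M2). Let $\delta\geq 2$, and let $U$ be the punctured spectrum of $A$. The strict local rings of $U$ have smaller dimension, so $\mathcal{Q}(U)\to\nu(U)$ is bijective. As $\mathcal{Q}$ is the lowest cohomology sheaf with support in $Y$, we have $\mathcal{Q}(U)=H^{k+1}_{Y\cap U}(U,\mathcal{T})$, and likewise for $\Spec A$. Thus there is an exact sequence
\[
H^{k+1}_\mm(\Spec A,\mathcal{T})\to\mathcal{Q}(A)\to\mathcal{Q}(U)\to H^{k+2}_\mm(\Spec A,\mathcal{T})\ .
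\]
The first term vanishes by Proposition \ref{Vanishing}, so $\mathcal{Q}(A)\to\nu(A)$ is injective.

If $\delta\geq 3$, the last term vanishes as well. Also $\nu(A)=\nu(U)$, because $U$ contains all primes of height at most two. This settles the case $\delta\geq 3$.

If $\delta=2$, Lemma \ref{DimTwo} shows that any element of $\nu(A)$ is the boundary of some $\beta\in\km_k(F)=H^k(F,\mu_m^{\otimes k})$. The residues of $\beta$ at all closed points of the Dedekind scheme $\Spec A[1/p]$ vanish. By the localization sequence, $\beta$ extends to a class in $H^k(A[1/p],\mu_m^{\otimes k})$, which proves surjectivity.
\end{proof}

We now bring in the stratification.

\begin{proof}[Proof of Theorem \ref{Stalks} for $m=p^r$] Let $A=\OO^{\mathrm{sh}}_{X,\xb}$ again. Proposition \ref{Residue} shows that $\Fil_0=\km_k(A)$, and it identifies the quotient by $\Fil_0$ with $\nu(A)=H^1(\mathcal{G}^\bullet(A))$.

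For a closed stratum $Z\neq X$ through $x$, let $\mathcal{G}^\bullet_Z\subset\mathcal{G}^\bullet(A)$ be the subcomplex formed by the points of $\Spec A_Z$. It is the Gersten complex of $A_Z$ in weight $k-c(Z)$, placed in degrees $\geq c(Z)$. The ring $A_Z$ is excellent, regular and local, and it contains the infinite field $\overline{\F}_p$. So its integral Gersten complex is a resolution of $K^M_{k-c(Z)}(A_Z)$, by Kerz' theorem \cite[Theorem 7.1]{Kerz}. The terms have no $p$-torsion by \cite{Izhboldin}, so the resolution stays exact modulo $p^r$. We conclude that
\begin{equation}\label{Gersten}
H^{c(Z)}(\mathcal{G}^\bullet_Z)=\km_{k-c(Z)}(A_Z)\ ,\qquad H^a(\mathcal{G}^\bullet_Z)=0\quad\text{for }a\neq c(Z)\ .
\end{equation}

The maps in $(\ast)$ and the inclusions among the $\mathcal{G}^\bullet_Z$ give a sequence of complexes
\[
\cdots\to B_2^\bullet\to B_1^\bullet\to\mathcal{G}^\bullet(A)\to 0\ ,\qquad B_c^\bullet=\bigoplus_{x\in Z,\ c(Z)=c}W_Z\otimes\mathcal{G}^\bullet_Z\ .
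\]
This sequence is exact. Indeed, in degree $a$ it is a direct sum over the primes $\qq\ni p$ of height $a$. If $\qq$ lies over the stratum $\mathring{Z}$, its summand is the complex $(\ast)$ for $Z$ tensored with $\km_{k-a}(\kappa(\qq))$, and this is exact by Theorem A (i). Here it is essential to know $(\ast)$ integrally.

Let $B$ be the total complex, with $B_c^a$ placed in degree $a-c$. Then $\nu(A)=H^0(B)$. Filter $B$ by the subcomplexes $B_{\leq c}$. By \eqref{Gersten}, each graded piece has cohomology in degree zero only. So the groups $H^0(B_{\leq c})$ form a filtration of $\nu(A)$, with
\[
H^0(B_{\leq c})/H^0(B_{\leq c-1})=\bigoplus_{x\in Z,\ c(Z)=c}W_Z\otimes\km_{k-c}(A_Z)\ .
\]

It remains to compare this filtration with $\Fil_\bullet$. The complex $B$ vanishes in negative degrees. Hence, for $\alpha\in H^k(A[1/p],\mu_m^{\otimes k})$, the element $\partial\alpha$ is represented by a unique cocycle $(\alpha_c)_{c\geq 1}$, where
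\[
\alpha_c\in B_c^c=\bigoplus_{x\in Z,\ c(Z)=c}W_Z\otimes\km_{k-c}(F_Z)\ ,\qquad\alpha_1=\partial\alpha\ .
\]
With a suitable choice of signs in $B$, the cocycle condition says that $\alpha_c$ and $\alpha_{c+1}$ have the same image in $B_c^{c+1}$. At the generic point of $\Spec A_{Z_{c+1}}$ it reads
\[
\alpha_{c+1}(Z_1,\ldots,Z_{c+1})=\partial_{Z_{c+1}}\,\alpha_c(Z_1,\ldots,Z_c)\ .
\]
Thus $\alpha_c$ is the collection of residues of $\alpha$ along flags of length $c$. In particular, $\partial\alpha$ lies in $H^0(B_{\leq c})$ if and only if $\alpha_{c+1}=0$, i.e.\ $\alpha\in\Fil_c$, and in that case its class in the graded piece is $\alpha_c$. This proves Theorem \ref{Stalks}, and with it Theorem A.
\end{proof}

\section{The monodromy filtration}

Let $\Lambda=\Qlb$ with $\ell\neq p$. The complex $R\psi\Lambda[d]$ is perverse and inertia acts on it quasi-unipotently, cf.\ \cite[Section 4]{Illusie}. We choose a lift of Frobenius. It splits the map from the Galois group of $K$ to that of $\F_q$, and so descends $\Psi$ and $N$ to $Y$. By \cite[Lemma 5.1]{Sch}, the complex $\iota^\ast Rj_\ast\Lambda$ computes the derived inertia invariants of $R\psi\Lambda$. This gives an exact sequence
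\begin{equation}\label{KerCoker}
0\to{}^pH^0(\iota^\ast Rj_\ast\Lambda[d])\to\Psi\xrightarrow{\ N\ }\Psi(-1)\to{}^pH^1(\iota^\ast Rj_\ast\Lambda[d])\to 0\ .
\end{equation}
The idea of controlling $N$ through the weights of its kernel and cokernel goes back to Gabber, cf.\ \cite[Section 5]{BB}. In our situation both are explicit. For $c\geq 1$ put
\[
P_c=\bigoplus_{c(Z)=c}W_Z\otimes\Lambda_Z[d+1-c]\ ,
\]
and define $P_c'$ in the same way with the dual lattices $W_Z^\vee$. These $Z$ are smooth over $\F_q$ of dimension $d+1-c$, so $P_c$ and $P_c'$ are perverse and pure of weight $d+1-c$.

\begin{lem}\label{KernelN} The kernel of $N$ has a finite filtration with graded pieces $P_c'$, $c\geq 1$. The cokernel of $N$ has a finite filtration with graded pieces $P_c(-c)$, $c\geq 1$.
\end{lem}

\begin{proof} The duals of the maps in $(\ast)$ define a complex of sheaves
\[
0\to\Lambda_Y\to\bigoplus_{c(Z)=1}W_Z^\vee\otimes\Lambda_Z\to\bigoplus_{c(Z)=2}W_Z^\vee\otimes\Lambda_Z\to\cdots\ ,
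\]
which is dual to the one in the proof of \cite[Theorem 5.3]{Sch}. Its stalks are the $\Lambda$-duals of the complexes $(\ast)$, so it is exact by Theorem A (i). Hence $\Lambda_Y[d]$ is an iterated extension of the $P_c'$, and in particular perverse.

Now apply $R\mathcal{H}om(-,\Lambda_X)$. By absolute purity, \cite{Fujiwara}, it takes $\Lambda_Z$ to $\Lambda_Z(-c(Z))[-2c(Z)]$. It follows that $R\iota^!\Lambda[d+2]$ is an iterated extension of the $P_c(-c)$, and in particular perverse. The triangle
\[
\Lambda_Y[d]\to\iota^\ast Rj_\ast\Lambda[d]\to R\iota^!\Lambda[d+1]\to
\]
then identifies the outer terms of \eqref{KerCoker} with $\Lambda_Y[d]$ and $R\iota^!\Lambda[d+2]$.
\end{proof}

\begin{proof}[Proof of Theorem B] The quotients $\ker N^{a+1}/\ker N^a$ embed into Tate twists of $\ker N$, so $\Psi$ is mixed. It therefore has a weight filtration, and passing to the graded pieces for weight filtrations is an exact functor, \cite[5.3.5]{BBD}. These graded pieces are geometrically semisimple, \cite[5.3.8]{BBD}, so they decompose functorially according to the dimension of the support of their simple constituents. Let $\Psi_{r,c}$ be the part of the graded piece of weight $d+r$ whose constituents have support of dimension $d+1-c$.

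By Lemma \ref{KernelN}, the map
\[
N:\Psi_{r,c}\to\Psi_{r-2,c}(-1)
\]
is injective unless $r=1-c$. It is surjective unless $r=c+1$, in which case its cokernel is $P_c(-c)$. If $r<1-c$ or $r\not\equiv 1-c\bmod 2$, then all powers of $N$ are injective on $\Psi_{r,c}$, so $\Psi_{r,c}=0$. If $r>c-1$, then $\Psi_{r,c}$ lies in the image of all powers of $N$, so it vanishes too. What remains is a chain of isomorphisms
\[
P_c(1-c)\cong\Psi_{c-1,c}\xrightarrow{\ N\ }\Psi_{c-3,c}(-1)\xrightarrow{\ N\ }\cdots\xrightarrow{\ N\ }\Psi_{1-c,c}(1-c)\ .
\]
It is symmetric about $r=0$ for every $c$. So $N^r$ is an isomorphism from weight $d+r$ to weight $d-r$ for all $r\geq 0$, which means that the weight filtration is the monodromy filtration shifted by $d$. The chain also shows that $\Psi_{2i+1-c,c}\cong P_c(-i)$ for $0\leq i\leq c-1$. Summing over $c$ gives the formula for $\gr^M_r\Psi$.

If $X$ is proper, then $H^{e-d}(Y_{\overline{\F}_q},\Psi)$ is the unipotent part of $H^e(X_{\overline{\eta}},\Lambda)$. The spectral sequence is that of the filtration $M_\bullet$, with $E_1^{a,b}=H^{a+b-d}(Y_{\overline{\F}_q},\gr^M_{-a}\Psi)$. This group is pure of weight $b$ by the Weil conjectures, which forces degeneration at $E_2$. Finally, the semisimple trace of a power of Frobenius is its trace on the unipotent part. Evaluating it on the $E_1$-page by the Lefschetz trace formula gives the expression for $\zeta^{\mathrm{ss}}(X_\eta,s)$.
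\end{proof}

\section{Application to some simple Shimura varieties}

We return to the notation of Section 3, with $m$ any integer invertible in $K$. Say that divisors $D_1,\ldots,D_c$ of $X$ \emph{cross normally} at $\xb$ if their equations $f_1,\ldots,f_c$ are part of a regular system of parameters of $A$. For $J\subset\{1,\ldots,c\}$, the intersection of the $D_b$ with $b\in J$ is then locally irreducible, and so it agrees near $\xb$ with a unique closed stratum $D_J$. Each permutation $\sigma$ gives a flag $(D_{\{\sigma(1)\}},D_{\{\sigma(1),\sigma(2)\}},\ldots)$ ending in $Z=D_{\{1,\ldots,c\}}$. Let $[D_1,\ldots,D_c]\in W_Z$ be the function with value $\mathrm{sgn}(\sigma)$ on this flag, and value zero on all flags not of this form.

\begin{lem}\label{Symbols} Assume that for each closed stratum $Z\ni x$, the group $W_Z$ is generated by elements $[D_1,\ldots,D_c]$. Then $H^k(A[1/\varpi],\mu_m^{\otimes k})$ is generated by symbols of units of $A[1/\varpi]$.
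\end{lem}

\begin{proof} Let $u_1,\ldots,u_{k-c}\in A^\times$, and consider $\alpha=\{f_1,\ldots,f_c,u_1,\ldots,u_{k-c}\}$. A nonzero tame symbol removes one of the $f_b$ and restricts the other entries to its zero locus. Hence $\alpha\in\Fil_c$, and its residues along flags of length $c$ are given by
\[
\pm[D_1,\ldots,D_c]\otimes\{u_1,\ldots,u_{k-c}\}\in W_Z\otimes\km_{k-c}(A_Z)\ .
\]
As $A^\times\to A_Z^\times$ is surjective, these elements generate $\Fil_c/\Fil_{c-1}$, by Theorem \ref{Stalks}.
\end{proof}

\begin{proof}[Proof of Theorem C] By \cite[Theorem 3.4]{Sch} and its proof, $\mathcal{M}$ satisfies our standing assumption, with $c(\mathcal{M}^{H'})=\rk H'$, and the closed strata through $\xb$ are the $\mathcal{M}^{H'}$ with $H'\subset H$. Flags ending in $\mathcal{M}^{H'}$ are complete flags of direct summands of $H'$. The relations \eqref{Relation} define the top-dimensional cycles of the Tits complex of $H'$, and the group of these cycles is $\St(H')$ by definition. So the first assertion is Theorem \ref{Stalks}.

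Let $e_1,\ldots,e_c$ be a basis of $H'$, and extend it to a basis of $H$. As recalled in the proof of \cite[Theorem 3.4]{Sch}, the coordinates of the corresponding sections of the Drinfeld level structure are part of a regular system of parameters of the completed local ring at $\xb$. The stratum attached to the span of some of the $e_b$ is cut out by the corresponding parameters. Hence the divisors $\mathcal{M}^{\langle e_b\rangle}$ cross normally at $\xb$, and the element of $\St(H')$ which they define is, up to sign, the apartment class of the basis. Over a local ring, the Steinberg module is generated by apartment classes, by a theorem of Scalamandre \cite[Theorem B]{Scalamandre}. Now apply Lemma \ref{Symbols}.
\end{proof}

\begin{rem}\label{RemSNC} Let $Y$ be a strict normal crossings divisor, stratified by the intersections of its components. Then \eqref{Relation} says that a function on flags is alternating, so each $W_Z$ is generated by a single element $[D_1,\ldots,D_c]$. Lemma \ref{Symbols} thus shows that the surjectivity of the symbol map, due to Hyodo \cite{Hyodo} for reduced special fibre, holds for arbitrary multiplicities.
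\end{rem}

We conclude with the examples announced in the introduction. In each of them, $X$ is the regular hypersurface $g=p$ in an affine space over $\Z_p$, and $\xb$ is the origin of its special fibre.

\begin{rem} Let $g=z(z-uv)$. The closed strata in $Y$ are two surfaces, the two lines in which they meet, and the origin. By Theorem A (i), all $W_Z$ have rank one. So by Theorem \ref{Stalks}, the residues along flags of length three map $H^3(A[1/p],\mu_m^{\otimes 3})$ onto $\Z/m$. But $A[1/p]^\times$ is generated by $A^\times$, $z$ and $z-uv$. Since $\{f,f\}=\{f,-1\}$, every symbol of length three is a sum of symbols with an entry in $A^\times$, and these map to zero. Thus symbols do not generate this group for any $m>1$.
\end{rem}

\begin{rem} Let $g$ be a ternary cubic form which defines a smooth curve $E$ over $\F_p$. Then $Y$ is a cone, stratified by its vertex and the complement; the strata are smooth, but one closure is not. By absolute purity, $(R^2j_\ast\Qlb)_{\xb}$ is the first cohomology group of the punctured strict localization of $Y$, twisted by $-1$. Blowing up the vertex shows that it contains $H^1(E_{\overline{\F}_p},\Qlb)(-1)$, which has weight $3$. So no formula of the shape of Theorem A (iii) can hold.
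\end{rem}

\begin{rem} Let $g=u(u-v^e)$ with $p\nmid 2e$. The closed strata in $Y$ are two smooth curves and their point of intersection, for every $e\geq 1$. The Milnor fibre at the origin is a double cover of an open disc branched at $2e$ points, so $(R^1\psi\Qlb)_{\xb}$ has dimension $2e-1$. Hence Theorem B has no analogue for the full nearby cycles in terms of the strata and the groups $W_Z$ alone.
\end{rem}

\end{document}
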